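\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\rc}{\operatorname{rc}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Comparison and crossed products by endomorphisms]{Comparison and pure infiniteness of the crossed product by an endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Many infinite $C^*$-algebras are crossed products $A\times_\beta\mathbb N$ of a more tractable algebra $A$, the \emph{core}, by an endomorphism. By work of Deaconu, \cite{De}, and Anantharaman-Delaroche, \cite{An}, the algebras of local homeomorphisms are among them. When such a crossed product is simple, pure infiniteness is the property which gives access to the Kirchberg--Phillips classification, and one would like to deduce it from properties of the core.

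R\o rdam did so for simple cores which have real rank zero and comparability of projections, \cite{R1}, or are approximately divisible, \cite{R2}. Thomsen, \cite{Th}, dispensed with simplicity of the core. He proved that a simple crossed product $A\times_\beta\mathbb N$ by an injective endomorphism is purely infinite provided $A$ is a unital AH-algebra with slow dimension growth, $\beta(1)$ is full, and no trace state is $\beta$-invariant. Ortega and Pardo, \cite{OrP}, gave further sufficient conditions, based on strict comparison of projections. For general unital exact coefficient algebras, Armstrong, Clark, an Huef, Mart\'inez and Tolich, \cite{ACHMT}, show that a simple crossed product is stably finite or purely infinite if a dynamical Cuntz semigroup has `plain paradoxes', a condition on the action which they note is difficult to verify. Some condition is needed, since R\o rdam's simple algebra with a finite and an infinite projection, \cite{R3}, is a crossed product by $\mathbb Z$.

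We show here that a weak form of comparison in the core is enough. No inductive limit structure, divisibility or finiteness is assumed, and $\beta(1)$ need not be full. The radius of comparison $\rc$ and the other terms in our main result are defined in the next section. All $C^*$-algebras in the statements are separable.

\begin{thm}\label{main}
Let $A$ be a unital $C^*$-algebra and $\beta:A\to A$ an injective endomorphism such that no trace state $\omega$ of $A$ satisfies $\omega\circ\beta=\omega$. Assume that either
\begin{enumerate}
\item[a)] $\sup_{n\geq 0}\rc\big(\beta^n(1)A\beta^n(1)\big)<\infty$, or
\item[b)] $A$ has bounded comparison amplitude.
\end{enumerate}
Then $A\times_\beta\mathbb N$ is purely infinite whenever it is simple.
\end{thm}

\begin{cor}\label{cases}
Let $\beta$ be an injective endomorphism of a unital $C^*$-algebra $A$, without invariant trace states and with $A\times_\beta\mathbb N$ simple. Then $A\times_\beta\mathbb N$ is purely infinite in each of the following cases.
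\begin{enumerate}
\item[1)] $\rc(A)=0$ and $\beta(1)$ is full.
\item[2)] $\rc(A)<\infty$ and $\beta(A)=\beta(1)A\beta(1)$.
\item[3)] $A$ has finite nuclear dimension.
\item[4)] $A$ is exact and its Cuntz semigroup is almost unperforated.
\end{enumerate}
\end{cor}

An AH-algebra with slow dimension growth has radius of comparison zero, so Thomsen's theorem is contained in 1).

As in \cite{Th}, the crossed product is that of Stacey, \cite{St}: it is universal for a unital copy of $A$ and an isometry $v$ with $vav^*=\beta(a)$. The range of $\beta$ may thus be smaller than the corner $\beta(1)A\beta(1)$, and this is why 1) asks for more than 2) of the radius of comparison. The next theorem shows that both requirements are sharp. It also shows that the condition $r(A_n)\to0$ on the dimension ratios in Thomsen's theorem cannot be replaced by any positive bound.

\begin{thm}\label{sharp}
There is a simple unital AH-algebra $A=\overline{\bigcup_nA_n}$ with an injective endomorphism $\beta$, without invariant trace states, such that $A\times_\beta\mathbb N$ is simple and contains a non-zero finite projection. Given $\epsilon>0$, one can arrange either one of the following.
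\begin{enumerate}
\item[i)] $r(A_n)\leq\epsilon$ for all $n$, and hence $\rc(A)\leq\epsilon$.
\item[ii)] $\beta(A)=\beta(1)A\beta(1)$.
\end{enumerate}
\end{thm}

Thomsen's theorem was designed for local homeomorphisms, and Carlsen and Thomsen used it in \cite{CT} to prove the following for spaces of finite covering dimension. Geffen, Hua and Kranz, \cite{GHK}, recently gave a dynamical proof under the same restriction and asked whether their results extend to arbitrary compact metrizable spaces. We answer the $C^*$-algebraic part of this question; the part about dynamical comparison is not addressed here.

\begin{thm}\label{local}
Let $T$ be a surjective, non-injective local homeomorphism of any compact metric space, and let $G_T$ be its Deaconu--Renault groupoid. Then $C^*_r(G_T)$ is purely infinite whenever it is simple.
\end{thm}

To prove Theorem \ref{main} we dilate $\beta$ to an automorphism and reduce the problem to positive elements of the coefficient algebra, as in \cite{R2} and \cite{Th}. In those papers the next step is to divide such an element into many pieces, using the structure of the core. We obtain the pieces from the dynamics instead. In the absence of invariant traces, a given element can be covered by translates of elements whose total trace decays exponentially with the length of the translations. Passing from traces to ranks costs only a power of the number of translations. Playing exponential decay against slow growth is familiar from the theory of supramenable groups, \cite{Ros}, and the argument applies to every countable group $G$ of \emph{subexponential growth}, meaning that $|S^n|^{1/n}\to1$ for all finite non-empty $S\subseteq G$.

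\begin{thm}\label{groups}
Let $\alpha$ be an action of a group $G$ of subexponential growth on a $C^*$-algebra $D\neq0$. Assume that
\begin{enumerate}
\item[$(*)$] $D$ has no non-trivial invariant closed ideal and no non-zero densely finite invariant trace,
\end{enumerate}
and that $\alpha_g$ is properly outer for $g\neq1$. If $D$ contains a full projection $e$ with $\rc(eDe)<\infty$, or if $D$ has bounded comparison amplitude, then $D\times_\alpha G$ is simple and purely infinite.
\end{thm}

\section{Covers of small rank in the absence of invariant traces}

By a \emph{trace} on a $C^*$-algebra $C$ we mean a lower semi-continuous tracial weight $\tau:C_+\to[0,\infty]$, not necessarily densely finite. We use the same letter for its extension $\tau\otimes\operatorname{Tr}$ to $C\otimes\mathbb K$, and we put $d_\tau(x)=\lim_n\tau(x^{1/n})$. When $C$ is unital, $T(C)$ is the set of trace states. We write $x\preceq y$ when $x=\lim_nz_nyz_n^*$ for some sequence $\{z_n\}$, and $[x]$ for the class of $x\in(C\otimes\mathbb K)_+$ in the Cuntz semigroup $\Cu(C)$. Each $d_\tau$ is additive and order preserving on $\Cu(C)$, cf.\ \cite{ERS}. Set $M_\infty(C)=\bigcup_nM_n(C)$.

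\begin{defn}\label{comparison}
The \emph{radius of comparison} $\rc(C)$ of a non-zero unital $C^*$-algebra is the infimum of the numbers $R>0$ such that for $x,y\in M_\infty(C)_+$,
$$
d_\tau(x)+R<d_\tau(y)\ \text{ for all }\tau\in T(C)\quad\Longrightarrow\quad x\preceq y.
$$
An arbitrary $C^*$-algebra $C$ has \emph{bounded comparison amplitude}, with constant $r\in\mathbb N$, when for $x,y\in M_\infty(C)_+$,
$$
d_\tau(x)\leq d_\tau(y)\ \text{ for all traces }\tau\text{ on }C\quad\Longrightarrow\quad[x]\leq r[y].
$$
\end{defn}

The first notion is due to Toms, \cite{T1}, and the name of the second is borrowed from \cite{APRT}. Both are usually formulated with quasitraces. For exact algebras this makes no difference, since the functionals on $\Cu(C)$ are then precisely the $d_\tau$, by \cite{H} and \cite{ERS}.

Following \cite{Th}, a unital \emph{AH-algebra} is the closure $A$ of an increasing union of unital subalgebras $A_n\simeq e_nC(X_n,M_{l_n})e_n$, where $X_n$ is a compact metric space and $e_n$ a nowhere vanishing projection. The \emph{dimension ratio} of $A_n$ is $r(A_n)=\max_x(\Dim X_n+1)/\Rank e_n(x)$, and \emph{slow dimension growth} means that the $A_n$ can be chosen with $r(A_n)\to0$. By Corollary 5.2 of \cite{T2} and Section 3.2 of \cite{BRTTW},
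\begin{equation}\label{rcAH}
\rc(A)\leq\liminf_n\rc(A_n)\leq\tfrac12\liminf_nr(A_n).
\end{equation}

The purpose of this section is to prove the following proposition, in which no comparison is assumed. Inequalities involving scalars are read in the unitization.

\begin{prop}\label{cover}
Let $\alpha$ be an action of a group $G$ of subexponential growth on $D$ which satisfies $(*)$, and let $D_1\subseteq D_2\subseteq\cdots$ be $C^*$-subalgebras with dense union. Let $a\in\bigcup_kD_k$ be positive and non-zero, let $b\in D_+$ and let $\epsilon>0$. There is a finite non-empty set $F\subseteq G$ and there are positive elements $x_g\in\bigcup_kD_k$, $g\in F$, such that
\begin{equation}\label{cover1}
b\leq\epsilon+\sum_{g\in F}\alpha_g(x_g),
\end{equation}
and such that for all large $k$ and all traces $\tau$ on $D_k$,
\begin{equation}\label{cover2}
\sum_{g\in F}d_\tau(x_g)\leq\frac{\epsilon}{|F|}\,d_\tau(a).
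\end{equation}
\end{prop}

For $t>0$ and $F\subseteq G$, let $\mathcal C_t(F)$ be the set of maps $\Phi:D\to D$ of the form
$$
\Phi(x)=\sum_{i=1}^n\alpha_{g_i}(z_ixz_i^*),\qquad g_i\in F,\quad z_i\in D,\quad\Big\|\sum_{i=1}^nz_i^*z_i\Big\|\leq t,
$$
where the $g_i$ need not be distinct. The set $\mathcal C_t=\mathcal C_t(G)$ is convex and equals $t\mathcal C_1$. If $\Psi$ is given by the pairs $(h_j,w_j)$, then $\Phi\circ\Psi$ is given by the pairs $\big(g_ih_j,\alpha_{h_j}^{-1}(z_i)w_j\big)$. Hence
\begin{equation}\label{compose}
\mathcal C_t(F)\circ\mathcal C_{t'}(F')\subseteq\mathcal C_{tt'}(FF').
\end{equation}
The next two lemmas hold for any group. They are equivariant relatives of the duality arguments in \cite{CP} and \cite{H}.

\begin{lemma}\label{induced}
For every positive functional $\phi$ on $D$, the formula
$$
\phi^\sharp(x)=\sup\{\phi(\Phi(x)):\Phi\in\mathcal C_1\},\qquad x\in D_+,
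$$
defines an invariant trace with $\phi^\sharp\geq\phi$.
\end{lemma}

\begin{proof}
As a supremum of positive functionals, $\phi^\sharp$ is lower semi-continuous, homogeneous and subadditive. An approximate unit shows that $\phi^\sharp\geq\phi$, and $\phi^\sharp$ is invariant because $\mathcal C_1\circ\alpha_g=\mathcal C_1$.

For $y\in D$ the contractions $s_\delta=y(y^*y+\delta)^{-1/2}$ satisfy $s_\delta y^*ys_\delta^*\to yy^*$ as $\delta\to0$. By \eqref{compose} and lower semi-continuity, $\phi^\sharp(yy^*)\leq\phi^\sharp(y^*y)$, and equality follows by symmetry.

Finally, let $x=x_1+x_2$ with $x_j\in D_+$, and put $s_j=x_j^{1/2}(x+\delta)^{-1/2}$. Then $s_1^*s_1+s_2^*s_2\leq1$ and $\|s_jxs_j^*-x_j\|\leq\delta$. For $\Phi_1,\Phi_2\in\mathcal C_1$ the map $\sum_j\Phi_j(s_j\,\cdot\,s_j^*)$ therefore lies in $\mathcal C_1$. Letting $\delta\to0$ gives $\phi^\sharp(x)\geq\phi(\Phi_1(x_1))+\phi(\Phi_2(x_2))$, so $\phi^\sharp$ is additive.
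\end{proof}

\begin{lemma}\label{separation}
Assume $(*)$. For $a,b\in D_+$ with $a\neq0$, and $t,\eta>0$, there is a $\Phi\in\mathcal C_t$ such that $b\leq\Phi(a)+\eta$.
\end{lemma}

\begin{proof}
It suffices to show that the convex set $\{\Phi(a)-y:\Phi\in\mathcal C_t,\ y\in D_+\}$ is dense in the self-adjoint part of $D$. If it is not, some non-zero bounded self-adjoint functional $\phi$ is bounded above on it. Then $\phi$ is positive and $\phi^\sharp(a)<\infty$. The invariant two-sided ideal $\{x:\phi^\sharp(x^*x)<\infty\}$ is thus non-zero, and hence dense. So $\phi^\sharp$ is a non-zero densely finite invariant trace, contrary to $(*)$.
\end{proof}

\emph{Proof of Proposition \ref{cover}.} We may assume that $\|a\|=1$. Put $a_0=(a-\frac12)_+$ and choose a positive contraction $a_1\in C^*(a)$ with $a_1a_0=a_0$. Lemma \ref{separation} gives a finite set $S\subseteq G$ containing $1$ and maps $\Phi\in\mathcal C_{1/4}(S)$ and $\Phi'\in\mathcal C_1(S)$ such that
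$$
a_1\leq\Phi(a_0)+\tfrac12,\qquad b\leq\Phi'(a_0)+\tfrac\epsilon4.
$$
The map $\Psi=2a_0^{1/2}\Phi(\cdot)a_0^{1/2}$ lies in $\mathcal C_{1/2}(S)$, and
$$
\Psi(a_0)\geq2a_0^{1/2}\big(a_1-\tfrac12\big)a_0^{1/2}=a_0.
$$
Since $\Psi$ is positive, $\Psi^n(a)\geq\Psi^n(a_0)\geq a_0$, and so $b\leq\Phi'\circ\Psi^n(a)+\frac\epsilon4$ for all $n$. By \eqref{compose}, $\Phi'\circ\Psi^n\in\mathcal C_{2^{-n}}(S^{n+1})$. The growth condition allows us to fix $n$ such that $F=S^{n+1}$ satisfies $2^{-n}<\epsilon^2/(2|F|^2)$. A small perturbation of the elements which define $\Phi'\circ\Psi^n$ now gives finitely many $z_{g,i}\in\bigcup_kD_k$, $g\in F$, such that, with $y_g=\sum_iz_{g,i}az_{g,i}^*$,
$$
\Big\|\sum_{g,i}z_{g,i}^*z_{g,i}\Big\|\leq\frac{\epsilon^2}{2|F|^2},\qquad b\leq\frac\epsilon2+\sum_{g\in F}\alpha_g(y_g).
$$
Set $\lambda=\epsilon/(2|F|)$ and $x_g=(y_g-\lambda)_+$. As $y_g\leq x_g+\lambda$, we get \eqref{cover1}. If $D_k$ contains $a$ and all the $z_{g,i}$, and $\tau$ is a trace on $D_k$, then
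$$
\lambda\sum_gd_\tau(x_g)\leq\sum_g\tau(y_g)=\tau\Big(a^{1/2}\sum_{g,i}z_{g,i}^*z_{g,i}\,a^{1/2}\Big)\leq\frac{\epsilon^2}{2|F|^2}\,d_\tau(a),
$$
which is \eqref{cover2}. \qed

\section{Proof of the main result}

Under assumption b), Proposition \ref{cover} can be applied directly. Under assumption a), comparison is available only inside corners and only up to an error. Two lemmas take care of this.

\begin{lemma}\label{corner}
Let $p$ be a non-zero projection in a $C^*$-algebra $C$ with $\rc(pCp)<R$. Let $x\in M_\infty(pCp)_+$ and $s\in\Cu(C)$. If $d_\tau(x)+R<d_\tau(s)$ for all traces $\tau$ on $C$ with $\tau(p)=1$, then $[x]\leq s$.
\end{lemma}

\begin{proof}
Replacing $C$ by $C\otimes\mathbb K$, we may assume that $s=[y]$ for a positive contraction $y\in C$. Let $\delta>0$ and $f(t)=\min\{1,t/\delta\}$.

Consider $\omega\in T(pCp)$. Apply Lemma \ref{induced}, for the trivial group, to $\phi=\omega(p\cdot p)$, and put $\tau=\phi^\sharp$. If $c\in(pCp)_+$ and $\sum_iz_i^*z_i\leq1$, then
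$$
\sum_i\omega(pz_icz_i^*p)=\sum_i\omega\big(c^{1/2}z_i^*pz_ic^{1/2}\big)\leq\omega(c).
$$
Thus $\tau$ extends $\omega$, and
$$
\omega(f(x))+R\leq d_\tau(x)+R<\sup_n\tau(y^{1/n}).
$$
By the definition of $\tau$ there are $n$ and $z_1,\dots,z_l$ with $\sum_iz_i^*z_i\leq1$ such that the row $W=\big(y^{1/(2n)}z_i^*p\big)_{i=1}^l$ satisfies
\begin{equation}\label{row}
\omega(f(x))+R<\omega(W^*W).
\end{equation}
Here $WW^*\leq y^{1/n}$, so $W^*W$ is a positive contraction in $M_l(pCp)$.

For fixed $W$, condition \eqref{row} is open in $\omega$. By compactness of $T(pCp)$ there are finitely many such rows so that every $\omega$ satisfies \eqref{row} for one of them. Let $V$ be their concatenation. Each $W^*W$ is a corner of $V^*V$, whence
$$
d_\omega((x-\delta)_+)+R\leq\omega(f(x))+R<d_\omega(V^*V)
$$
for all $\omega\in T(pCp)$. It follows that $[(x-\delta)_+]\leq[V^*V]=[VV^*]\leq[y]$, the last because $VV^*\in\overline{yCy}$. Now let $\delta\to0$.
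\end{proof}

We use standard facts about the compact containment relation $\ll$ in $\Cu(C)$: one has $[(x-\delta)_+]\ll[x]$, every element $w$ is the supremum of an increasing sequence of elements $\ll w$, and addition preserves suprema of increasing sequences. We also need the following two properties, from \cite{RW} and \cite{Ro2} respectively.
\begin{enumerate}
\item[(O5)] If $w'\ll w\leq s$, there is an $s'$ with $w'+s'\leq s\leq w+s'$.
\item[(O6)] If $x'\ll x\leq s+t$, there is a $w$ with $w\leq x$, $w\leq s$ and $x'\leq w+t$.
\end{enumerate}

\begin{lemma}\label{pack}
Let $R\in\mathbb N$ and let $q_1,\dots,q_m$ be non-zero projections in $C$ such that $\rc(q_jCq_j)<R$, and $q_i\in\overline{Cq_jC}$ when $i\leq j$. Let $x_j\in M_\infty(q_jCq_j)_+$ and $s\in\Cu(C)$, and assume that
\begin{equation}\label{packing}
\sum_{i\leq j}d_\tau(x_i)\leq d_\tau(s)
\end{equation}
for all $j$ and all traces $\tau$ on $C$ with $\tau(q_j)<\infty$. Then for every $\delta>0$ there are $w_1,\dots,w_m\in\Cu(C)$ such that
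$$
\sum_jw_j\leq s\qquad\text{and}\qquad[(x_j-\delta)_+]\leq w_j+(R+1)[q_j]\ \text{ for all }j.
$$
\end{lemma}

\begin{proof}
If $\tau(q_1)=1$, then $d_\tau(x_1)$ is finite, so $d_\tau(x_1)+R<d_\tau(s)+R+1$. Lemma \ref{corner} gives $[x_1]\leq s+(R+1)[q_1]$. By (O6) there is a $w$ below both $[x_1]$ and $s$ with $[(x_1-\frac\delta2)_+]\leq w+(R+1)[q_1]$. Choose $w_1\ll w$ with $[(x_1-\delta)_+]\leq w_1+(R+1)[q_1]$. By (O5) there is an $s'$ such that
$$
w_1+s'\leq s\leq w+s'\leq[x_1]+s'.
$$
Suppose $j\geq2$ and $\tau(q_j)<\infty$. Since $[q_1]$ is dominated by a multiple of $[q_j]$, the number $d_\tau(x_1)$ is finite. Cancelling it in \eqref{packing} gives $\sum_{2\leq i\leq j}d_\tau(x_i)\leq d_\tau(s')$. So the hypotheses hold for $x_2,\dots,x_m$ and $s'$, and the lemma follows by induction on $m$.
\end{proof}

Theorems \ref{main} and \ref{groups} are both consequences of the next proposition.

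\begin{prop}\label{general}
Let $\alpha$ be an action of a group $G$ of subexponential growth on $D\neq0$ which satisfies $(*)$, with $\alpha_g$ properly outer for $g\neq1$. Let $D_1\subseteq D_2\subseteq\cdots$ be $C^*$-subalgebras with dense union such that each $\alpha_g(D_k)$ is contained in some $D_l$. Assume one of the following.
\begin{enumerate}
\item[a)] There are a non-zero projection $e\in D$ and an $R\in\mathbb N$ such that, for every finite $F\subseteq G$ and all large $k$, the projections $\alpha_g(e)$, $g\in F$, lie in $D_k$, the ideals they generate in $D_k$ are totally ordered by inclusion, and $\rc(\alpha_g(e)D_k\alpha_g(e))<R$.
\item[b)] The algebras $D_k$ have bounded comparison amplitude with a common constant $r$.
\end{enumerate}
Then $B=D\times_\alpha G$ is simple and purely infinite.
\end{prop}

\begin{proof}
The group is amenable, and $B$ is simple by Theorem 7.2 of \cite{OP2}. Let $E:B\to D$ be the canonical faithful conditional expectation.

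\smallskip
\emph{Step 1. For every non-zero $b\in B_+$ there is a non-zero positive $a\in\bigcup_kD_k$ with $a\preceq b$.} This is the reduction used in \cite{R2} and \cite{Th}. Normalize so that $\|E(b)\|=1$. Given finitely many $b_g\in D$, $g\neq1$, Lemma 7.1 of \cite{OP2} provides a positive contraction $h\in D$ with $\|hE(b)h\|>\frac34$ and with all $\|hb_g\alpha_g(h)\|$ as small as we wish. Applying it to the coefficients of a finite sum close to $b-E(b)$, we also get $\|hbh-hE(b)h\|<\frac14$. Choose a positive $a'\in\bigcup_kD_k$ with $\|a'-hE(b)h\|<\frac14$. Then $a=(a'-\frac12)_+$ is non-zero, and $a\preceq hbh\preceq b$.

\smallskip
\emph{Step 2. There are a non-zero $d\in D_+$ and an $r\in\mathbb N$ such that $[d]\leq r[a]$ in $\Cu(B)$ for every non-zero positive $a\in\bigcup_kD_k$.} Note that $x$ and $\alpha_g(x)$ have the same class in $\Cu(B)$ for all $x\in(D\otimes\mathbb K)_+$.

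Assume b). Fix $b\in D_+$ of norm one and put $d=(b-\frac12)_+$. Given $a$, apply Proposition \ref{cover} with $\epsilon=\frac12$. Multiplying \eqref{cover1} by $d$ on both sides gives $d^3\leq d\big(\sum_g\alpha_g(x_g)\big)d$, while \eqref{cover2} gives $\sum_g[x_g]\leq r[a]$ in $\Cu(D_k)$ for large $k$. Hence $[d]\leq\sum_g[\alpha_g(x_g)]\leq r[a]$ in $\Cu(B)$.

Assume a). We show that $d=e$ and $r=1$ will do. Given $a$, apply Proposition \ref{cover} with $b=e$ and $\epsilon=1/(2R+3)$. Put $q_g=\alpha_g^{-1}(e)$ and replace $x_g$ by $q_gx_gq_g$. This preserves \eqref{cover2}, and compressing \eqref{cover1} by $e$ shows that now $\sum_g\alpha_g(x_g)\geq\frac12e$. With $\delta=1/(4|F|)$ it follows that
\begin{equation}\label{quarter}
\sum_{g\in F}\alpha_g\big((x_g-\delta)_+\big)\geq\tfrac14e.
\end{equation}
Let $N=(2R+3)|F|$ and take $k$ large. By \eqref{cover2}, $\sum_gNd_\tau(x_g)\leq d_\tau(a)$ for all traces on $D_k$. Order $F$ so that the ideals of $D_k$ generated by the $q_g$ increase, and apply Lemma \ref{pack} to the elements $x_g\otimes1_N$. We obtain $w_g\in\Cu(D_k)$ with
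\begin{equation}\label{pieces}
\sum_gw_g\leq[a],\qquad N[(x_g-\delta)_+]\leq w_g+(R+1)[q_g].
\end{equation}
Choose $l$ so large that $\alpha_g(D_k)\subseteq D_l$ for $g\in F$ and $\rc(eD_le)<R$, and put $c=\sum_g(\alpha_g)_*(w_g)\in\Cu(D_l)$. By \eqref{quarter} and \eqref{pieces},
$$
N[e]\leq c+(R+1)|F|\,[e]
$$
in $\Cu(D_l)$. Every trace $\tau$ on $D_l$ with $\tau(e)=1$ therefore satisfies
$$
d_\tau(c)\geq(R+2)|F|>d_\tau(e)+R,
$$
and Lemma \ref{corner} gives $[e]\leq c$. In $\Cu(B)$ we have $c=\sum_gw_g\leq[a]$, so $[e]\leq[a]$.

\smallskip
\emph{Step 3.} The algebra $B$ is not an algebra of compact operators, since the operator trace would then restrict to a trace on $D$ excluded by $(*)$. Being simple, $B$ therefore has no non-zero hereditary subalgebra with a finite-dimensional irreducible representation. Let $b\in B_+$ be non-zero and $n\in\mathbb N$. Glimm's lemma, Proposition 4.10 in \cite{KR}, gives a non-zero $b_0\in B_+$ with $nr[b_0]\leq[b]$. By Steps 1 and 2, $n[d]\leq nr[b_0]\leq[b]$. As $d$ is full in $B$ and $n$ is arbitrary, $b'\preceq b$ for every $b'\in B_+$. For a simple $C^*$-algebra other than $\mathbb C$ this is equivalent to pure infiniteness, cf.\ Proposition 4.1.1 of \cite{R4}.
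\end{proof}

\emph{Proof of Theorem \ref{groups}.} Apply Proposition \ref{general} with $D_k=D$ for all $k$. If $e$ is full, the projections $\alpha_g(e)$ all generate the same ideal, and their corners are isomorphic to $eDe$. \qed

\medskip
\emph{Proof of Theorem \ref{main}.} Let $D$ be the inductive limit of $A\xrightarrow{\beta}A\xrightarrow{\beta}\cdots$, and identify $A$ with the first term. Then $\beta$ extends to an automorphism $\alpha$ of $D$, and the algebras $D_k=\alpha^{-k}(A)$ increase and have dense union. Let $e$ be the unit of $A$. By \cite{St},
\begin{equation}\label{dilation}
A\times_\beta\mathbb N\simeq e(D\times_\alpha\mathbb Z)e.
\end{equation}
The projections $\alpha^{-k}(e)$ form an approximate unit in $D\times_\alpha\mathbb Z$ and are equivalent to $e$ there. So the corner is full, whether or not $\beta(1)$ is full in $A$, and $D\times_\alpha\mathbb Z$ is simple. It follows that $D$ has no non-trivial invariant ideals. As observed in \cite{Th}, it also follows that $\alpha^n$ is properly outer for $n\neq0$, by Proposition 6.3 of \cite{OP1} and Theorem 10.4 of \cite{OP2}.

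A densely finite invariant trace $\tau$ on $D$ is finite on the projection $e$. If $\tau(e)>0$, then $\tau(e)^{-1}\tau|_A$ is a $\beta$-invariant trace state. So $\tau(e)=0$. Then $\tau$ vanishes on every $D_k$, and $\tau=0$ by lower semi-continuity. Thus $(*)$ holds.

Each $D_k$ is isomorphic to $A$. The projections $\alpha^j(e)$ decrease with $j\in\mathbb Z$, and for $j\geq-k$ we have $\alpha^j(e)\in D_k$ and
$$
\alpha^j(e)D_k\alpha^j(e)\simeq\beta^{j+k}(1)A\beta^{j+k}(1).
$$
Hence a) and b) in the theorem imply a) and b), respectively, in Proposition \ref{general}. It follows that $D\times_\alpha\mathbb Z$ is purely infinite, and so is its corner \eqref{dilation}. \qed

\medskip
\emph{Proof of Corollary \ref{cases}.} 1) The projection $p=\beta^n(1)$ is full, so there is a $c>0$ with $\tau(p)\geq c$ for all $\tau\in T(A)$. Suppose that $R>0$ and that $x,y\in M_\infty(pAp)_+$ satisfy $d_\omega(x)+R<d_\omega(y)$ on $T(pAp)$. Then $d_\tau(x)+cR<d_\tau(y)$ on $T(A)$, so $x\preceq y$ in $A$ and hence in $pAp$. Thus $\rc(pAp)=0$, and a) holds.

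2) By induction, $\beta^n$ maps $A$ isomorphically onto $\beta^n(1)A\beta^n(1)$, so a) holds.

3) and 4) When $A$ has nuclear dimension $n$, it is exact and $\Cu(A)$ has $n$-comparison by \cite{Ro1}. That is, $x\leq y_0+\dots+y_n$ whenever there is a $\gamma<1$ with $\lambda(x)\leq\gamma\lambda(y_j)$ for all $j$ and all functionals $\lambda$. Almost unperforation is the case $n=0$ of this property. Taking $y_j=2y$, we see that b) holds with $r=2(n+1)$. \qed

\section{AH-algebras for which the conclusion fails}

In this section we prove Theorem \ref{sharp}. A projection will be kept finite by an Euler class, following Villadsen, \cite{V}, and R\o rdam, \cite{R3}. The use of Hopf bundles over an infinite product of spheres, and of distinct representatives to detect the Euler class, is taken from \cite{R3}. The connecting maps there have infinite multiplicity. To get an AH-algebra we need a single map of finite multiplicity whose iterates both force simplicity and preserve the obstruction.

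Let $\Lambda$ be the set of non-empty finite words in three letters $\la,\lb,\lc$, and let $Z=(S^2)^\Lambda$. Choose a sequence $(u_n,\zeta_n)$, $n\geq1$, in $\Lambda\times S^2$ such that $\{\zeta_n:u_n=u\}$ is dense in $S^2$ for every $u\in\Lambda$. Put
$$
\kappa_n=\lc\la^n\lb,\qquad K=\{u_n\kappa_n:n\geq1\}.
$$
A word ends in $\kappa_n$ for at most one $n$. For each letter $i$ we can therefore define a continuous map $\pi_i:Z\to Z$ by
$$
\pi_i(z)_u=\begin{cases}z_{ui},&ui\notin K,\\ \zeta_n,&ui=u_n\kappa_n.\end{cases}
$$
For a word $w=i_1\cdots i_l$, possibly empty, put $\pi_w=\pi_{i_1}\circ\dots\circ\pi_{i_l}$.

\begin{lemma}\label{minimal}
For every non-empty open $U\subseteq Z$ there is a word $w$ with $\pi_w(Z)\subseteq U$.
\end{lemma}

\begin{proof}
We may assume that $U=\{z:z_u\in V_u\text{ for }u\in F\}$, with $F$ finite and the $V_u$ open and non-empty. We use induction on $|F|$, the case $F=\emptyset$ being trivial. Choose $n$ with $u_n\in F$ and $\zeta_n\in V_{u_n}$. All words in $K$ end in $\lb$, and $u\kappa_n\in K$ only for $u=u_n$. So $\pi_{\kappa_n}(z)_u$ equals $\zeta_n$ when $u=u_n$, and $z_{u\kappa_n}$ otherwise. Thus
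$$
\pi_{\kappa_n}^{-1}(U)=\{z:z_{u\kappa_n}\in V_u\text{ for }u\in F\setminus\{u_n\}\}.
$$
By induction this set contains $\pi_{w'}(Z)$ for some $w'$, and we take $w=\kappa_nw'$.
\end{proof}

Let $h_u\in C(Z,M_2)$ be the Bott projection in the coordinate $u$, and $H_u$ the corresponding line bundle. Define line bundles $L_w$ on $Z$ by
$$
L_\emptyset=H_\lb,\qquad L_{w\la}=\pi_\la^*L_w,\qquad L_{w\lb}=\pi_\lb^*L_w,\qquad L_{w\lc}=\pi_\lc^*L_w\otimes H_\lc.
$$
The bundle $\pi_i^*H_u$ is $H_{ui}$ when $ui\notin K$, and trivial otherwise. So $L_w$ is a tensor product of bundles $H_u$ with $|u|\leq|w|+1$. Let $Z_n$ be the product of the spheres indexed by the words of length at most $n+1$.

\begin{lemma}\label{euler}
For every $n$, the bundle $\bigoplus_{|w|\leq n}L_w$ has no nowhere vanishing section.
\end{lemma}

\begin{proof}
Define $\gamma(w)\in\Lambda$ recursively by $\gamma(\emptyset)=\lb$ and
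$$
\gamma(wi)=\begin{cases}\gamma(w)i,&\gamma(w)i\notin K,\\ \kappa_m,&\gamma(w)i=u_m\kappa_m.\end{cases}
$$
By induction, $\gamma(w)$ contains the letter $\lb$ and is a final segment of $\lb w$.

We claim that $H_{\gamma(w)}$ is one of the tensor factors of $L_w$. The induction step is clear in the first case of the recursion. In the second, $u_m\kappa_m$ is a final segment of $\lb wi$ and $u_m$ is non-empty, so $wi=w'\kappa_m$ for some $w'$. Now $H_\lc$ is a factor of $L_{w'\lc}$. No initial segment of $\kappa_m$ lies in $K$, because every word in $K$ has a $\lc$ in a position other than the first. Hence $H_{\kappa_m}$ is a factor of $L_{w'\kappa_m}$, as claimed.

Next, $\gamma$ is injective. In the first case of the recursion $\gamma(wi)$ has a $\lb$ before its last position, and in the second case it does not. So $\gamma(wi)$ determines which case occurred, and then it determines $\gamma(w)$ and $i$. Moreover $\gamma(wi)\neq\gamma(\emptyset)$, since its length is at least two. Injectivity follows by induction on the length.

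The bundle in the lemma is pulled back from $Z_n$, and a nowhere vanishing section over $Z$ would restrict to one over a copy of $Z_n$. We have $H^*(Z_n;\mathbb Z)=\mathbb Z[t_u:|u|\leq n+1]/(t_u^2)$, where $t_u=c_1(H_u)$. The Euler class $\prod_{|w|\leq n}c_1(L_w)$ is a product of linear forms in the $t_u$ with non-negative coefficients. By what we have shown, $\prod_{|w|\leq n}t_{\gamma(w)}$ is a square-free monomial which occurs in it with positive coefficient. So the Euler class is non-zero.
\end{proof}

\emph{Proof of Theorem \ref{sharp}.} Write $\mathbb C^4=\mathbb C\oplus\mathbb C\oplus\mathbb C^2$ and consider the orthogonal rank one projections
$$
m_\la=1\oplus0\oplus0,\qquad m_\lb=0\oplus1\oplus0,\qquad m_\lc=0\oplus0\oplus h_\lc
$$
in $C(Z,M_4)$. For $n\geq0$ define $*$-homomorphisms $\varphi,\sigma:C(Z,M_4^{\otimes n})\to C(Z,M_4^{\otimes(n+1)})$ by
$$
\varphi(f)=\sum_{i\in\{\la,\lb,\lc\}}(f\circ\pi_i)\otimes m_i,\qquad\sigma(f)=m_\la\otimes f.
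$$
Both are injective, $\varphi$ because $\pi_\la$ is surjective. Since $m_\la$ is constant, $\varphi\sigma=\sigma\varphi$. Let $q_n=\varphi^n(1)$, where $1\in C(Z)$. This projection has rank $3^n$, and $\sigma(q_n)=\varphi^n(m_\la)\leq q_{n+1}$. We treat the two cases of the theorem together by setting
$$
C_n=q_nC(Z_n,M_4^{\otimes n})q_n\ \text{ in case i)},\qquad C_n=q_nC(Z,M_4^{\otimes n})q_n\ \text{ in case ii)},
$$
where functions on $Z_n$ are regarded as functions on $Z$. In either case $\varphi$ and $\sigma$ map $C_n$ into $C_{n+1}$, and $\varphi$ is unital.

Fix an integer $N\geq\max\{2,9/\epsilon\}$, put $A_n=M_N(C_n)$, and let $A=\varinjlim(A_n,\varphi)$. Then $\sigma$ induces an injective endomorphism $\beta$ of $A$ with $\beta(1)\neq1$. In case i), $\Dim Z_n=3^{n+2}-3$, so $r(A_n)<9/N\leq\epsilon$, and $\rc(A)\leq\epsilon$ by \eqref{rcAH}. In case ii), $\sigma(C_n)=\sigma(q_n)C_{n+1}\sigma(q_n)$ for all $n$, so $\beta(A)=\beta(1)A\beta(1)$.

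Let $f\in A_n$ be non-zero. By Lemma \ref{minimal} there is a word $w$ such that $f\circ\pi_w$ vanishes nowhere. The tensor product of $f\circ\pi_w$ with a rank one projection is a direct summand of $\varphi^{|w|}(f)$, which is therefore full in $A_{n+|w|}$. Hence $A$ is simple. Its trace states are then faithful, and since $\beta(1)\neq1$ none of them is $\beta$-invariant.

Let $D$, $\alpha$, $D_k$ and $e$ be as in the proof of Theorem \ref{main}. The algebra $D$ is simple and its projections are finite, since the same holds for each $D_k\simeq A$. For $n\geq1$ the proper subprojection $\alpha^n(e)$ of $e$ is thus not equivalent to $e$ in $D$, so $\alpha^n$ is outer. The reduced crossed product of a simple $C^*$-algebra by an outer action of a discrete group is simple, by Theorem 3.1 of \cite{Ki}. Hence $D\times_\alpha\mathbb Z$ and $A\times_\beta\mathbb N$ are simple.

It remains to show that $p=h_\lb\in M_2(C_0)\subseteq A$ is finite in the crossed product. An infinite projection in a simple $C^*$-algebra dominates every projection up to equivalence. So if $p$ were infinite, we would have $e=x^*px$ for some $x\in D\times_\alpha\mathbb Z$. Let $U$ be the unitary implementing $\alpha$, and approximate $x$ by a sum $\sum_{|j|\leq k}U^{-j}x_j$ with $x_j\in D_k$. Applying the conditional expectation onto $D$ gives
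$$
\Big\|e-\sum_{|j|\leq k}x_j^*\alpha^j(p)x_j\Big\|<1.
$$
After applying $\alpha^k$ we see that $\beta^k(1)$ is equivalent in $M_\infty(A)$ to a subprojection of $\bigoplus_{j=0}^{2k}\beta^j(p)$. The same then holds in $M_\infty(A_n)$ for some $n\geq2k$. In $A_n$ the projection $\beta^k(1)$ is $1_N\otimes\sigma^k(q_{n-k})$, which dominates the constant projection $1_N\otimes m_\la^{\otimes n}$. The projection $\beta^j(p)$ is $\sigma^j\varphi^{n-j}(h_\lb)$, whose bundle is $\bigoplus_{|w|=n-j}L_w$. Hence $\bigoplus_{|w|\leq n}L_w$ contains a trivial line bundle, contradicting Lemma \ref{euler}. \qed

\section{Local homeomorphisms}

By Theorem \ref{sharp}, the dimension restriction in \cite{CT} cannot be removed by a theorem about arbitrary AH-algebras. We use the transfer operator instead.

Let $T:X\to X$ be as in Theorem \ref{local}, so that
$$
G_T=\{(x,k-l,y):k,l\geq0,\ T^kx=T^ly\},
$$
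and assume that $B=C^*_r(G_T)$ is simple. Since $G_T$ is amenable, it is minimal and the points with trivial isotropy are dense, by Theorem 5.1 of \cite{BCFS}. The latter property implies that every non-zero $b\in B_+$ satisfies $f\preceq b$ for some non-zero $f\in C(X)_+$; see Section 3 of \cite{BCS}, or the proof of Proposition 2.4 in \cite{An}.

The map $T$ is a finite covering, so
$$
L(f)(x)=\frac1{|T^{-1}(x)|}\sum_{Ty=x}f(y)
$$
defines a unital positive map on $C(X)$ with $L(f\cdot(g\circ T))=L(f)g$. Let $v\in C_c(G_T)$ take the value $|T^{-1}(Tx)|^{-1/2}$ at $(x,1,Tx)$, $x\in X$, and vanish elsewhere. Then
$$
v^*fv=L(f),\qquad vf=(f\circ T)v,\qquad f\in C(X).
$$

If $W\subseteq X$ is open and non-empty, the open sets $T^{-k}(T^n(W))$ cover $X$ by minimality. By compactness and the inclusions $T^{-k}(T^n(W))\subseteq T^{-k-1}(T^{n+1}(W))$, there are $k,m$ with $X=\bigcup_{n=1}^mT^{-k}(T^n(W))$. As $T$ is surjective, $X=\bigcup_{n=1}^mT^n(W)$. Consequently, for every non-zero $f\in C(X)_+$ there is an $m$ such that
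\begin{equation}\label{positive}
\sum_{n=1}^mL^n(f)\ \text{ is invertible.}
\end{equation}

\begin{lemma}\label{multiply}
For every $N\in\mathbb N$ there is a $k$ such that $N[g]\leq[g\circ T^k]$ in $\Cu(B)$ for all $g\in C(X)_+$.
\end{lemma}

\begin{proof}
By iteration it suffices to treat $N=2$. Choose a real $\psi\in C(X)$ which is non-constant on some fibre of $T$, and put $\eta=\psi-L(\psi)\circ T$. Then $\eta\neq0$ and $L(\eta)=0$. By \eqref{positive} there is a $k$ such that $\rho=\sum_{n=1}^kL^n(\eta^2)$ is invertible. Let $\xi=\sum_{j=0}^{k-1}\eta\circ T^j$, so that $L^k(\xi)=0$. For $0\leq i<j<k$ we have
$$
L^k\big((\eta\circ T^i)(\eta\circ T^j)\big)=L^{k-i-1}\big(L(\eta)\cdot(\eta\circ T^{j-i-1})\big)=0,
$$
and hence $L^k(\xi^2)=\rho$. Therefore $s_1=v^k$ and $s_2=\xi v^k\rho^{-1/2}$ are isometries with orthogonal ranges. They satisfy $(g\circ T^k)s_j=s_jg$, so $s_i^*(g\circ T^k)s_j=\delta_{ij}g$. Thus $g\oplus g\preceq g\circ T^k$.
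\end{proof}

\emph{Proof of Theorem \ref{local}.} Since $B\neq\mathbb C$, it suffices to show that $1\preceq f$ for every non-zero $f\in C(X)_+$. Choose $m$ as in \eqref{positive}. Suppose that $h\in C(X)_+$ satisfies
\begin{equation}\label{wandering}
h\cdot(h\circ T^j)=0,\qquad1\leq j\leq m,
\end{equation}
and put $y=\sum_{n=1}^mv^nh$. For $1\leq n<n'\leq m$,
$$
hv^{*n}fv^{n'}h=L^n(f)\,h\,(h\circ T^{n'-n})\,v^{n'-n}=0.
$$
So $y^*fy=h^2\sum_{n=1}^mL^n(f)$, and $h\preceq f$.

There is a point of $X$ which is not periodic, and a non-zero $g\in C(X)_+$ supported close enough to it satisfies \eqref{wandering}. Then so does $g\circ T^k$ for every $k$, whence $g\circ T^k\preceq f$ for every $k$. Lemma \ref{multiply} now gives $N[g]\leq[f]$ for all $N$. Since $B$ is simple, $[1]\leq N[g]$ for some $N$, and so $1\preceq f$. \qed

\end{document}
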